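# Entanglement phase transitions for D3-, M2- and M5-brane backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the holographic entanglement entropy of the full, asymptotically flat D3-, M2- and M5-brane backgrounds has a phase transition. The regions are strips, cylinders and balls on a radial cut-off wall. The temperature and the cut-off are arbitrary, and no symmetry is imposed on the competing surfaces. We prove that the entropy is analytic in the size of the region for every cut-off exactly when an associated cone in flat space is area-minimizing. Otherwise a first-order transition appears above a critical cut-off. Balls never have a transition in these three backgrounds, while strips and the D3-brane cylinder do. For extremal strips we find the complete branch structure.

## 1 Introduction

The gauge/gravity duality [1] turns entanglement into geometry. According to Ryu and Takayanagi (RT) [2], the entropy of a boundary region $A$ is

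$$S_A=\min_{\gamma_A}\frac{\mathrm{Area}(\gamma_A)}{4G},\tag{1.1}$$

where $\gamma_A$ runs over codimension-two surfaces anchored on $\partial A$ and homologous to $A$. Outside anti-de Sitter space this formula can give a volume law for small regions. Examples are flat space [3] and the duals of non-local theories [4,5], where the change to an area law is often a phase transition.

Brane backgrounds contain both an AdS throat and a flat region. Quijada and Boschi-Filho [6] studied strips in the extremal D3-, M2- and M5-brane metrics. They solved the two asymptotic limits and found numerically two branches of extremal surfaces. Their functional omits the volume of the transverse sphere, which is constant only in the throat.

Niarchos [7] used the full ten-dimensional area for extremal D3-branes. At large cut-off he found numerically three branches for the strip and a transition between them. He reported similar behaviour for a cylinder and suggested that it is independent of the shape. More recently, Jørstad, Myers and Pasterski [8] studied strips and balls in the opposite arrangement, a flat bubble inside a throat.

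A separate line of work concerns the cone over $S^a\times S^m$ in $\mathbb R^{a+m+2}$, with $a,m\ge1$. It is area-minimizing exactly when $a+m\ge7$, or $a+m=6$ and $a,m\ge2$ [9–11]. The two sides of a minimizing cone are foliated by smooth minimal surfaces [12]. Cones are also known to govern merger transitions of black holes and branes [13].

Here we show that these cones decide the phase structure of (1.1) in the complete brane geometry, with the full ten- or eleven-dimensional area. As in [6,7], we take (1.1) on a cut-off wall as the definition of the entropy.

**Theorem.** *Consider D3-, M2- or M5-branes, or D$p$-branes with $1\le p\le4$, with transverse sphere $S^m$ and horizon radius $r_0\ge0$. On the wall $r=r_b$, let $A$ be the product of a $k$-dimensional ball of radius $\ell$ with the remaining brane directions and $S^m$.*

1. *There is a critical cut-off $r_c\in(r_0,\infty]$. For $r_b<r_c$, $S_A$ is analytic in $\ell>0$. For $r_b>r_c$ there is a first-order transition: at some $\ell$ two minimal surfaces coexist and $S_A$ has a corner.*
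2. *One has $r_c=\infty$ if and only if $k\ge3$, or $k=2$ and $m\ge6$. These are exactly the cases in which $k\ge2$ and the cone over $S^{k-1}\times S^m$ is area-minimizing.*
3. *For strips with $r_0=0$ and $r_b>r_c$, there are exactly three branches and exactly one transition.*
4. *Suppose $r_c=\infty$, let $r_a$ be the smallest radius reached by the minimal surface, and send $r_b\to\infty$ at fixed $\lambda=\ell/r_b$. The limit of $r_a/r_b$ vanishes for $\lambda\ge\lambda_*$ and equals $(\lambda_*-\lambda)^{1/\Delta+o(1)}$ as $\lambda\uparrow\lambda_*$, where*

$$\lambda_*=\sqrt{\frac{k-1}{m}},\qquad \Delta=\frac{N+1-\sqrt{N^2-6N+1}}{2},\qquad N=k-1+m.\tag{1.2}$$

| Background | $m$ | Transition for $r_b>r_c$ | No transition at any cut-off |
|---|---|---|---|
| D3 | 5 | $k=1,2$ | $k=3$ |
| M2 | 7 | $k=1$ | $k=2$ |
| M5 | 4 | $k=1,2$ | $k=3,4,5$ |

The reduction to weighted geodesics goes back to [10]. Barrier arguments for cones in flat space appear in [9,11,14], and calibrations for RT surfaces in [15]. Our new ingredient is the identity (2.12), which compares the brane geometry with flat space at every radius.

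In sec. 2 we develop the method and apply it to D3-branes. Secs. 3 and 4 treat M2- and M5-branes, and sec. 5 contains our conclusions.

## 2 Entanglement entropy for the D3-brane background

A constant-time slice of each background has the Einstein-frame metric [16]

$$ds^2=H^{-\alpha}dx_p^2+H^{1-\alpha}\Big(\frac{dr^2}{f}+r^2d\Omega_m^2\Big),\qquad H=1+\frac{R^n}{r^n},\qquad f=1-\frac{r_0^n}{r^n},\tag{2.1}$$

with $R>0$ and $n=m-1$. For D3-branes $(p,m,\alpha)=(3,5,\frac12)$. For general D$p$-branes $m=8-p$ and $\alpha=(7-p)/8$. We use only the relations $(1-\alpha)m-\alpha p=1$ and $4\le m\le7$, so the formulas below also serve in the later sections.

Define

$$d\rho=\sqrt{H/f}\,dr,\qquad w=r^m\sqrt H,\qquad g=\frac{d\rho}{d\ln w},\qquad j=\frac{dg}{d\rho}.$$

With $q=R^n/(r^n+R^n)$ and $M=m-nq/2>0$, one has $g=r\sqrt{H/f}/M$ and

$$j=\frac1M\left[1-\frac{nq}{2}-\frac{n(1-f)}{2f}-\frac{n^2q(1-q)}{2M}\right]\le\frac{1-nq/2}{m-nq/2}<\frac1m.\tag{2.2}$$

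As $r\to\infty$, both $j$ and $g/\rho$ tend to the flat-space value $1/m$. As $r\to r_0$, we have $j<0$ and $g\to\infty$, and $\int g\,d\rho$ diverges. For $r_0=0$ this end lies at $\rho=-\infty$. For $r_0>0$ we place it at $\rho=0$. Then $w$ extends to a smooth even function of $\rho$, and $g\sim\mathrm{const}/\rho$.

### 2.1 Strip, cylinder and ball

Let $x$ be the radial coordinate of the $k$ directions in which $A$ is bounded, and put $a=k-1$. The other $p-k$ directions have period $L$. For $k=1$, $A$ is a strip of width $2\ell$. A surface with the symmetry of $A$ is a curve in the $(x,\rho)$ plane, with area

$$\mathcal A=\mathcal V\int W\,ds,\qquad W=x^aw(\rho),\qquad ds^2=dx^2+d\rho^2.$$

Here $\mathcal V=\Omega_a\Omega_mL^{p-k}$, where $\Omega_i$ is the volume of the unit $i$-sphere and $\Omega_0=2$. If $\theta$ is the angle of the curve with the $x$ direction, the extremal curves obey

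$$\frac{d}{ds}(W\cos\theta)=\frac{aW}{x},\qquad \frac{d}{ds}(W\sin\theta)=\frac Wg,\qquad\text{so that}\qquad \frac{d\theta}{dx}=\frac1g-\frac{a\tan\theta}{x}.\tag{2.3}$$

We call a solution a *profile* if it leaves the axis $x=0$ with $\theta=0$, at a tip $r_a>r_0$. Such a solution satisfies

$$x^a\sin\theta=\int_0^x\frac{y^a\cos\theta}{g}\,dy.\tag{2.4}$$

The usual contraction argument for this equation gives a unique profile for each tip. It is analytic in $\rho_a$ and $x^2$, with $\rho=\rho_a+x^2/(2kg_a)+O(x^4)$.

By (2.3), $0<\theta<\pi/2$ off the axis. A profile reaches every height: if $\rho$ stayed bounded, then $x\to\infty$ and (2.3) would keep $\theta$ away from zero. We can therefore write it as $x=X(\rho;\rho_a)$ and set $\ell(r_a)=X(\rho_b;\rho_a)$. This function has the limits

$$\ell\to0\quad(r_a\to r_b),\qquad \ell\to\infty\quad(r_a\to r_0).\tag{2.5}$$

The first follows from the expansion at the tip. For the second, suppose $\ell\le C$ along a sequence $r_a\to r_0$. Below some fixed height, $g$ is decreasing and exceeds $2C$. There (2.4) gives $\sin\theta\le C/g\le\frac12$, so $\partial_\rho X\ge g/2C$. This contradicts the divergence of $\int g\,d\rho$.

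We next show that profiles give the true minimum. Let $\Phi(x,\rho)$ be the infimum of $\int W\,ds$ over curves from the axis to $(x,\rho)$.

**Lemma 1.** *The infimum of the area over all compact hypersurfaces of the slice that are anchored on $\partial A$ and homologous to $A$ is $\mathcal V\,\Phi(\ell,\rho_b)$. The distance $\Phi$ is attained, and only by profiles (up to segments of the axis).*

*Proof.* We have $|\nabla\Phi|\le W$ almost everywhere and $\Phi\le wx^k/k$. Let $\omega$ be the product of the unit volume forms of $S^a$, $S^m$ and the periodic directions. The form $\Phi\omega$ is locally Lipschitz, also at the axis. In the metric (2.1), its exterior derivative has norm $|\nabla\Phi|/W\le1$. After mollification, Stokes' theorem gives

$$\mathcal V\,\Phi(\ell,\rho_b)=\int_{\gamma_A}d(\Phi\omega)\le\mathrm{Area}(\gamma_A)$$

for every competitor. It remains to find the minimizing curves.

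Follow a curve from $(\ell,\rho_b)$ towards the axis and replace each coordinate by its running minimum. Since $W$ is nondecreasing in both coordinates, the weighted length does not increase. We may thus use monotone curves in a fixed rectangle, and the wall imposes no constraint. For $r_0=0$ we compactify with the coordinate $r$, in which the weighted line element extends continuously and vanishes at $r=0$. Compactness and lower semicontinuity give a minimizer, which solves (2.3) wherever $W>0$.

For $r_0>0$, folding $\rho\to|\rho|$ shows that the curve also minimizes in the two-sided geometry. It cannot touch the horizon at $x>0$, because it would be tangent to the solution $\rho=0$ and hence equal to it.

For $r_0=0$, suppose that it descends to $\rho=-\infty$. Then $W\to0$ at its lower end.

- If $a\ge1$, let $I=\int W\,ds$ be measured from that end. Deep in the throat, (2.3) gives $W\sin\theta\le I/g$ and $W\cos\theta\ge aI/x$. Thus $x\,dx/d\rho\ge ag$, which is impossible for bounded $x$.
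- If $a=0$, the constant $W\cos\theta$ vanishes and the curve is vertical. Replacing its part below $\rho_1$ by a horizontal segment costs $\ell w(\rho_1)$ and saves $\int g\,dw\ge g(\rho_1)w(\rho_1)$. This shortens the curve for deep enough $\rho_1$.

The minimizer therefore meets the axis at finite $\rho$. For $a=0$ the free-end condition gives $\theta=0$ there. For $a\ge1$, integrating (2.3) from the axis gives $\sin\theta\le\int ds/g\to0$. The tip cannot lie on the horizon, since the solution with that tip is the horizon itself. Hence the minimizer is a profile. ∎

For small $\ell$ the profile is almost horizontal, and we obtain the volume law $\Phi\simeq w_b\ell^k/k$. For $r_0=0$ and large $\ell$ we obtain the area law

$$\Phi\simeq\ell^a\int^{\rho_b} w\,d\rho=\ell^a\left(\frac{r_b^{m+1}}{m+1}+\frac{R^nr_b^2}{2}\right).$$

Indeed, a vertical line gives this upper bound, while moving inward by a fixed fraction of $\ell$ above a fixed depth costs order $\ell^{a+1}$. The question is whether the two regimes are joined analytically.

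### 2.2 The critical cut-off

Along a profile define

$$\mu=\sin^2\theta,\qquad \sigma=\frac{X\cot\theta}{g},\qquad \kappa=\sigma-a,\qquad D=X\sin\theta\cos\theta\,\partial_\rho.$$

The equations $\partial_\rho X=\cot\theta$ and $\partial_\rho\theta=\cot\theta/g-a/X$ give

$$D\ln X=1-\mu,\qquad D\mu=2\mu(1-\mu)\kappa,\qquad D\sigma=\sigma(1-\mu-\kappa-j\sigma\mu).\tag{2.6}$$

The response to lowering the tip, at fixed $\rho$, is measured by

$$\xi=-\frac{\partial\ln X}{\partial\rho_a},\qquad \zeta=-\frac{\partial\ln\tan\theta}{\partial\rho_a}.$$

Differentiating the same two equations gives

$$D\xi=-(1-\mu)(\xi+\zeta),\qquad D\zeta=a\xi-\big[a+2(1-\mu)\kappa\big]\zeta.\tag{2.7}$$

Near the tip,

$$\mu=O(X^2),\qquad \kappa=1+O(X^2),\qquad \xi,\zeta=\frac{kg_a}{X^2}+O(1).\tag{2.8}$$

By linearity, $\xi$ and $\zeta$ never vanish together, so every zero of $\xi$ is simple. If $a\ge1$, then $\zeta$ stays positive as long as $\xi$ does, because $D\zeta=a\xi$ at a zero of $\zeta$. The ratio $\beta=\xi/\zeta$ starts at 1 and obeys

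$$D\beta=a\beta(1-\beta)-(1-\mu)(1+\beta-2\kappa\beta).\tag{2.9}$$

We define $r_c$ as the infimum of the radii at which $\xi$ vanishes on some profile, with $r_c=\infty$ if there are none.

**Lemma 2.** *For $r_b<r_c$ the minimizing profile is unique and $S_A$ is analytic in $\ell$. For $r_b>r_c$ there is a first-order transition.*

*Proof.* If $r_b<r_c$, then $d\ell/dr_a<0$ for every tip. By (2.5), $\ell(r_a)$ has an analytic inverse on $(0,\infty)$, and Lemma 1 gives the claim.

Let $r_b>r_c$. At some height $\rho_1<\rho_b$, the positive function $X(\rho_1;\cdot)$ increases somewhere. It also tends to zero as $\rho_a\to\rho_1$, so it is not injective. Two profiles therefore cross at height $\rho_1$, and their angles differ by uniqueness for (2.3). They cannot both minimize up to the wall, since exchanging their lower parts would give a minimizer with a corner. So some tip is not minimizing.

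Suppose now that every $\ell$ had a single minimizing tip $r_a(\ell)$. By (2.5), the tips for a compact range of $\ell$ lie in a compact set. Limits of minimizers are minimizers, so $r_a(\ell)$ would be continuous. Again by (2.5), it would run from $r_b$ to $r_0$ and take every intermediate value. This is a contradiction.

Hence some $\ell_c$ has two minimizers, which reach the wall at angles $\theta_1\ne\theta_2$. Displacing their endpoints gives two smooth upper bounds for $\Phi(\ell,\rho_b)$. Both touch it at $\ell_c$, with the different slopes $W\cos\theta_1$ and $W\cos\theta_2$. Thus $S_A$ has a corner. ∎

### 2.3 Near horizon limit: $AdS_5\times S^5$

In the near horizon geometry $q=1$, and (2.2) gives $j<0$ at any temperature. This inequality excludes zeros of $\xi$.

To see this, let $v$ and $\vartheta$ be the derivatives of $\rho$ and $\theta$ with respect to $\rho_a$ at fixed $x$. Then $v=\xi X\tan\theta$, and

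$$\frac{dv}{dx}=\frac{\vartheta}{\cos^2\theta},\qquad \frac{d\vartheta}{dx}+\frac{a\vartheta}{x\cos^2\theta}=-\frac{j}{g^2}\,v,\qquad v(0)=1,\quad\vartheta(0)=0.$$

As long as $j\le0$, these equations give $\vartheta\ge0$ and $v\ge1$. The decoupled geometry therefore has no transition for these regions. In the full geometry $j<0$ near $r_0$, so $r_c>r_0$. Together with Lemma 2, this proves part 1 of the theorem.

### 2.4 Flat-space limit

Rescale $x$ and $\rho$ by $\rho_a$ and send $r_a\to\infty$. The function $g$ and its derivative converge on compact sets to those of flat space, where $\rho=r$ and $g=r/m$. The profile and its variation converge as well. Since zeros of $\xi$ are simple, **a zero of $\xi$ in flat space implies $r_c<\infty$.**

For a strip the flat profile is

$$X=r_a\int_1^{r/r_a}\frac{du}{\sqrt{u^{2m}-1}}.$$

Its derivative with respect to $r_a$ tends to a positive constant as $r\to\infty$, so $\xi$ changes sign. Thus $r_c<\infty$ for all strips.

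For $a\ge1$ we introduce

$$Q=\sigma\mu-m(1-\mu),\qquad Z=m\kappa\xi+Q\zeta.\tag{2.10}$$

In terms of $Q$, eq. (2.6) gives

$$D\sigma=-\sigma\Big(\kappa+\frac Qm\Big)+\Big(\frac1m-j\Big)\sigma^2\mu,\qquad DQ=\mu\,D\sigma+(\sigma+m)\,D\mu.\tag{2.11}$$

Combining these with (2.7), we obtain, for any $g$,

$$\boxed{DZ+\sigma\Big(1+\frac\mu m\Big)Z=\Big(\frac1m-j\Big)\sigma^2\mu\,(m\xi+\mu\zeta).}\tag{2.12}$$

At the tip, $Z=O(1)$ by (2.8), while the integrating factor vanishes like $X^k$. So $Z$ vanishes identically in flat space. In the brane backgrounds, (2.2) makes it positive as long as $\xi,\zeta>0$. Dividing by $\zeta$ and writing $N=a+m$, we find

$$\kappa\ge\frac{m-N\mu}{m\beta+\mu},\qquad\text{with equality in flat space.}\tag{2.13}$$

Now suppose that $\xi$ stays positive on the flat profile. The autonomous system for $(\mu,\sigma)$ has a fixed point at $\mu_*=m/N$, $\kappa=0$, which is the cone. It cannot be reached at finite radius. By (2.13), $\mu$ is therefore increasing and stays below $\mu_*$.

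Eq. (2.13) also gives $\kappa\beta<1$. Then (2.9) shows that $D\beta<0$ whenever $\beta\ge1$. Since $\beta$ starts at 1, it follows that $0<\beta<1$.

The time conjugate to $D$ is unbounded, because $X\to\infty$ and $D\ln X\le1$. Hence $\mu\to\mu_*$ and $\kappa\to0$, and (2.9) becomes

$$D\beta=-\frac aN\big[N\beta^2-(N-1)\beta+1\big]+o(1).\tag{2.14}$$

We apply this to the D3-brane cylinder, $(a,m)=(1,5)$, whose cone is stable but not minimizing [11]. With $z=5\beta+\mu$, eqs. (2.6), (2.9) and (2.13) read

$$Dz=\tfrac15(z+5-6\mu)(5+\mu-z)-12\mu(1-\mu),\qquad D\mu=\frac{2\mu(1-\mu)(5-6\mu)}{z}.$$

At the tip these give $z=5-\frac52\mu+O(\mu^2)$. The solution thus starts below the curve

$$\bar z=5-2\mu-\tfrac65\mu^2.$$

Write $D(z-\bar z)=F(\mu,z)$. On the curve,

$$F(\mu,\bar z)=-\frac{\mu(5-6\mu)}{5\bar z}\Big[10-28\mu+\tfrac{102}{5}\mu^2+\tfrac{84}{25}\mu^3+\tfrac{36}{125}\mu^4\Big].$$

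The first three terms in the bracket have discriminant $-32$. Hence $F(\mu,\bar z)<0$ for $0<\mu<\frac56$, and $z<\bar z$ throughout.

As $\mu\to\frac56$ we have $\bar z\to\frac52$. Uniformly for $\mu\le z\le\bar z$,

$$\partial_zF=\tfrac15(7\mu-2z)+o(1)\ge\tfrac16+o(1).$$

Eventually, then, $D(\bar z-z)\ge(\bar z-z)/7$. The difference grows without bound, which contradicts $\beta>0$. So $\xi$ has a zero, and **$r_c<\infty$ for the D3-brane cylinder.**

### 2.5 D3-brane and asymptotic limits

We return to the full geometry. Define

$$b(\mu)=\frac{9-7\mu}{10},\qquad P_{a,m}(\mu)=ab(1-b)-(1-\mu)(1+b)+\frac95(1-\mu)\frac{m-N\mu}{mb+\mu}.\tag{2.15}$$

**Lemma 3.** *Let $a\ge1$, and suppose $P_{a,m}>0$ on $[0,1]$. Then $r_c=\infty$ for all $R$ and $r_0$, and part 4 of the theorem holds.*

*Proof.* At the tip $\beta=1>b$. Suppose there is a first point at which $\beta=b$. Up to that point $\xi$ and $\zeta$ are positive, so (2.13) applies. Using (2.6), (2.9) and $b-\mu b'=9/10$, we find there

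$$D(\beta-b)=ab(1-b)-(1-\mu)(1+b)+2(1-\mu)(b-\mu b')\kappa\ge P_{a,m}>0.$$

This is impossible at a first contact from above. Thus $\beta>b>0$ on every profile, $\xi$ never vanishes, and $r_c=\infty$.

The same argument applies in flat space, so (2.14) holds there. The inequality $P_{a,m}(\mu_*)>0$ says that $b(\mu_*)$ lies strictly between the roots of the quadratic in (2.14). Hence $\beta$ converges to the larger root $\beta_+$. From (2.6) and (2.7),

$$\frac{d\ln\xi}{d\ln X}=-\Big(1+\frac1\beta\Big)\longrightarrow-\Big(1+\frac1{\beta_+}\Big)=-\Delta.$$

Let $X_0(r)$ be the flat profile with tip 1. Scale invariance gives $\xi=d\ln(X_0/r)/d\ln r$. So $X_0/r$ increases to $\cot\theta_*=\sqrt{a/m}=\lambda_*$, where $\sin^2\theta_*=\mu_*$. Integrating $\xi$ gives $\lambda_*-X_0/r=r^{-\Delta+o(1)}$.

In the brane geometry, at fixed $y=r_a/r_b\in(0,1)$ and $r_b\to\infty$, we have $\ell/r_b\to yX_0(1/y)$. This limit decreases strictly from $\lambda_*$ to 0 as $y$ goes from 0 to 1. Since $\ell(r_a)$ is monotone for every cut-off, we may invert the limit, which gives part 4. ∎

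For the D3-brane ball, $(a,m)=(2,5)$, expanding (2.15) gives

$$75(9-5\mu)P_{2,5}=70\mu(3\mu-2)^2+\big(201\mu^2-364\mu+189\big).$$

The quadratic has discriminant $-19460$, so $P_{2,5}>0$ on $[0,1]$. **The entropy of a ball in the D3-brane background is analytic at every cut-off and temperature.** At large cut-off the crossover sharpens at $\ell/r_b=\sqrt{2/5}$, with $\Delta=4-\sqrt2$.

### 2.6 Rectangular strip at zero temperature

We now set $a=0$ and $r_0=0$, and count the branches. Put $t=\ln w$ and $T=t_b-t_a$. The first integral $w\cos\theta=w_a$ gives

$$\ell=\int_0^Tg(t_a+s)K(s)\,ds,\qquad K(s)=(e^{2s}-1)^{-1/2}.$$

Let $Y=d\ell/dt_a$ and $\eta=1+K(T)^2$. We use

$$K'(T)=-\eta K,\qquad K''(T)=(3\eta^2-2\eta)K,\qquad g_t=jg.$$

Differentiating $Y$ twice gives

$$w_a^2\frac{d^2Y}{dw_a^2}=\int_0^T(g_{ttt}-g_{tt})(t_a+s)\,K(s)\,ds-g_bK(T)\Big[(\eta-1)(3\eta+j)+j^2+j_t\Big]_{t_b}.\tag{2.16}$$

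We claim that both terms are negative. Define

$$\delta=\frac n{n+2}\in\Big[\frac35,\frac34\Big],\qquad \epsilon=1-\frac{n+2}{2M}\in(0,\epsilon_1),\qquad \epsilon_1=\frac{\delta}{1+\delta}.$$

Eq. (2.2) with $f=1$, together with $dq/d\ln r=-nq(1-q)$, gives

$$j=1-2\delta+2(1+\delta)\epsilon^2,\qquad \epsilon_t=2\epsilon(1-\epsilon)\big[\delta-(1+\delta)\epsilon\big].$$

Thus $j_t>0$ and $j>-\frac12$, so the bracket in (2.16) is positive. For the integrand we find

$$\frac{g_{ttt}-g_{tt}}{g}=C\,j_t-(1-j)j^2,\qquad C=2(1-\delta)-(6+12\delta)\epsilon+14(1+\delta)\epsilon^2.$$

The function $C$ is convex in $\epsilon$, and

$$C(\tfrac1{12})=\frac{115-209\delta}{72}<0,\qquad C(\epsilon_1)=\frac{2-6\delta}{1+\delta}<0.$$

The integrand is therefore negative for $\epsilon\ge\frac1{12}$. For $\epsilon\le\frac1{12}$ we have

$$C\le\tfrac45-10\epsilon,\qquad j_t\le\tfrac{21}{2}\epsilon^2,\qquad j<-\tfrac16.$$

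These give $Cj_t<\frac1{100}<\frac1{36}<(1-j)j^2$, which proves the claim.

So $Y$ is strictly concave in $w_a$ and has at most two zeros. By (2.5) it is negative near both ends of its range. At fixed tip it increases with the cut-off, since $\partial Y/\partial t_b=-g_bK'(T)>0$. For $r_b>r_c$ it is therefore positive somewhere, and it has exactly two zeros $r_-<r_+$. There are three profiles (deep, middle and shallow) for $\ell(r_-)<\ell<\ell(r_+)$, and one outside the closure of this interval.

Along each branch $d\mathcal A/d\ell=\mathcal Vw_a$, so a deeper branch has a smaller slope. The middle branch joins the deep one at $\ell(r_-)$ and the shallow one at $\ell(r_+)$. In between it lies above both. The deep area minus the shallow area is then strictly decreasing, positive at $\ell(r_-)$ and negative at $\ell(r_+)$. It vanishes exactly once, which proves part 3.

This establishes the pattern found numerically in [7], for every cut-off above $r_c$ and for all the branes considered here.

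## 3 Entanglement entropy for the M2-brane background

The M2-brane slice is (2.1) with $(p,m,\alpha)=(2,7,\frac23)$.

### 3.1 Rectangular strip

By secs. 2.2 and 2.4, the strip has a first-order transition above a finite critical cut-off, at any temperature. By sec. 2.6, there is exactly one transition when $r_0=0$. The same statements hold for D1- and D2-branes.

### 3.2 Disk

For the disk $a=1$. The function $P_{a,m}$ is nondecreasing in $m$ at fixed $a$, because

$$\frac{\partial}{\partial m}\,\frac{m(1-\mu)-a\mu}{mb+\mu}=\frac{\mu(1-\mu+ab)}{(mb+\mu)^2}\ge0.$$

It suffices to check $m=6$:

$$100(27-16\mu)P_{1,6}=119\mu(4\mu-3)^2+\big(887\mu^2-1343\mu+513\big).$$

The quadratic has discriminant $-16475$. Lemma 3 therefore applies to D2-branes ($m=6$) and to M2-branes ($m=7$), and **the disk has no transition at any cut-off or temperature.** For M2-branes, $\lambda_*=1/\sqrt7$ and $\Delta=(9-\sqrt{17})/2$.

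## 4 Entanglement entropy for the M5-brane background

The M5-brane slice is (2.1) with $(p,m,\alpha)=(5,4,\frac13)$. D4-branes also have $m=4$, so this section covers them for $k\le4$.

### 4.1 Strip and circular cylinder

The strip is covered by secs. 2.4 and 2.6. For $k=2$ we have $N=5$. If $\xi$ stayed positive in flat space, (2.14) would give

$$D\beta=-\tfrac15\big(5\beta^2-4\beta+1\big)+o(1)\le-\tfrac1{25}+o(1).$$

This contradicts $\beta>0$. Hence $r_c<\infty$ for both $k=1$ and $k=2$.

### 4.2 Higher cylinders and the ball

For $k=3$, expanding (2.15) gives

$$75(2-\mu)P_{2,4}=14\mu(3\mu-2)^2+\big(87\mu^2-119\mu+42\big).$$

The quadratic has discriminant $-455$, so $P_{2,4}>0$ on $[0,1]$. Moreover,

$$100(2-\mu)\frac{\partial P_{a,4}}{\partial a}=\mu(7\mu-5)^2+16\mu^2-22\mu+18>0.$$

Lemma 3 thus gives **$r_c=\infty$ for $k=3,4,5$.** The constants (1.2) are:

| $k$ | $\lambda_*$ | $\Delta$ |
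|---|---|---|
| 3 | $1/\sqrt2$ | $3$ |
| 4 | $\sqrt3/2$ | $4-\sqrt2$ |
| 5 | $1$ | $(9-\sqrt{17})/2$ |

Every pair $(k,m)$ in the theorem has now been treated, which completes the proof of parts 2 and 4.

## 5 Conclusions

We have classified the strips, cylinders and balls whose entanglement entropy has a phase transition in the full D3-, M2- and M5-brane backgrounds, as well as for D1-, D2- and D4-branes. The classification holds at all temperatures and concerns the global minimum of the area.

At zero temperature every shape passes from a volume law to an area law, as suggested in [7]. Whether this passage is a phase transition depends on the shape. At large cut-off it is of first order for strips and for the D3- and M5-brane circular cylinders, while for balls it is analytic at every cut-off. The D3-brane cylinder is the borderline case, because it corresponds to the exceptional cone over $S^1\times S^5$. Any dual description of these backgrounds that reproduces (1.1) must reproduce this distinction.

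We have not evaluated the finite values of $r_c$, nor counted the transitions for cylinders and for strips at finite temperature. It would also be interesting to find which non-spherical regions share the analytic behaviour of the ball.
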